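\documentclass[12pt]{iopart}

\begin{document}

\title{Resistance and thermal noise bound the anomalous field near a wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A straight wire carrying current $I$ is given defects of arbitrary shape and strength. We show that the magnetic field they produce parallel to the wire obeys $\Delta B_z^2\le I^2(R-R_0)(S_0-S)/4k_BT$, where $R$ is the resistance, $S$ is the low-frequency thermal noise of the field, and the subscript 0 denotes the perfect wire. This is the only constraint: every combination it allows is approached by wires of isotropic conductivity. We also find all the field maps that a wire of given resistance can produce. For a round wire they fill an explicit ellipsoid in the coefficients of the Bessel functions $K_m$. The $K_1$ field observed with cold atoms can be made by a current excursion of $2.5\,\mu$m, twenty times less than was originally inferred.
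\end{abstract}

\maketitle

\section{Introduction}

Atom chips hold cold atoms a few micrometres from current-carrying wires, where the magnetic confinement can be very tight \cite{review}. At such distances the metal disturbs the atoms in two ways. Thermal currents make the field fluctuate in time, and defects make it vary along the trap. Both effects restrict the use of these devices for interferometry and quantum information.

The thermal part is well understood. Its spectrum follows from the fluctuation--dissipation theorem, and has been calculated for slabs \cite{varpula,henkel05}, for a coated round wire \cite{rekdal} and numerically for general shapes \cite{phan}. The resulting spin flips have been measured \cite{jones03}.

The static part breaks an atom cloud into fragments \cite{fortagh02,leanhardt02} through a field component $\Delta B_z$ parallel to the wire \cite{kraft}. Jones {\it et al.} \cite{jones04} mapped this field above a round wire and found that it decays as the Bessel function $K_1$, like the far field of an oscillating current on the axis. They inferred a transverse excursion of $50\,\mu$m, for which they could find no cause. Wang {\it et al.} \cite{wang} then derived the field of a flat wire with rough edges, and Est\`eve {\it et al.} \cite{esteve} confirmed this mechanism. Schumm {\it et al.} \cite{schumm} gave the general expansion in the functions $K_m$ and included surface roughness. Later work treated self-affine edges \cite{moktadir} and bulk inhomogeneity \cite{aigner,japha}. All these theories find the current to first order in a chosen kind of defect. In this paper we determine exactly which fields are possible, for any cross section and for defects of any strength, and we show that the answer is fixed by the thermal noise.

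\section{Preparation of the current}

The wire lies along $z$ and has a bounded, simply connected cross section $D$ with Lipschitz boundary. We impose periodic boundary conditions over a length $L$, which may be as large as we please. The perfect wire has conductivity $\sigma_0(x,y)$, lying between two positive constants. A real wire has a scalar conductivity $\sigma(x,y,z)\le\sigma_0$ with some positive lower bound. Voids, cracks and rough surfaces are limiting cases, with $D$ chosen to enclose all the metal. The material is non-magnetic, and the supply holds the total current fixed.

Let $H$ be the space of square-integrable, divergence-free currents that do not cross the side wall. These are orthogonal to all periodic gradients. The total current is $I[\mathbf J]=L^{-1}\int J_z\,dV$, and $H_0$ is the subspace on which it vanishes. We write
\begin{equation}
P_\sigma[\mathbf J]=\int\frac{|\mathbf J|^2}{\sigma}\,dV,\qquad
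\|\mathbf J\|^2=\int\frac{|\mathbf J|^2}{\sigma_0}\,dV\le P_\sigma[\mathbf J],
\label{power}
\end{equation}
and denote the scalar product of this norm by $\langle\,,\rangle$. By Thomson's principle, the Ohmic current minimizes $P_\sigma$ in $H$ at fixed total current $I$, and the minimum is $I^2R$. In the perfect wire it is $\mathbf J_0=I\sigma_0\hat{\mathbf z}/G$, where $G=\int_D\sigma_0$ and $R_0=L/G$. Since $\mathbf J_0$ is orthogonal to $H_0$, (\ref{power}) shows that the Ohmic current of any real wire satisfies
\begin{equation}
\|\mathbf J-\mathbf J_0\|^2\le I^2(R-R_0).
\label{ball}
\end{equation}
A similar use of Ohmic heating to constrain hidden currents is familiar in geomagnetism \cite{parker}. Our first task is to prove that nothing else constrains the current.

\medskip\noindent
{\it Let $\mathbf J$ be any member of $H$ with total current $I\ne0$. There are regions $W_n$, and currents $\mathbf K_n\in H$ confined to $W_n$ with total current $I$, such that $\|\mathbf K_n-\mathbf J\|\to0$. Moreover there are numbers $0<\tau_n<1$ such that the wires with conductivity $\sigma_0$ in $W_n$ and $\tau_n\sigma_0$ elsewhere have Ohmic currents tending to $\mathbf J$ in norm, and $I^2R\to\|\mathbf J\|^2$.}
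\medskip

The limit cannot be dispensed with, because a smooth current in a smooth isotropic conductor must satisfy $\mathbf J\cdot\nabla\times\mathbf J=0$ \cite{briane}. We shall wind $\mathbf J$ from a single insulated strand, much as a Litz cable uses transposition to share current equally. Approximations of divergence-free fields by closed curves are known \cite{enciso,goodman}, including constructions from lattices of segments \cite{cicalese}. They converge as measures, whereas we need the dissipation to converge as well.

We begin by simplifying the target, using units in which $L=1$. Smooth divergence-free fields that vanish near the wall are dense in $H$ \cite{temam}. Take one of these and a fine mesh of tetrahedra, formed by subdividing a periodic cubic lattice. In each tetrahedron replace the field by the constant vector $\mathbf v$ that has the same four face fluxes. The result is divergence-free and converges uniformly as the mesh is refined. It vanishes outside a connected union of tetrahedra lying strictly inside the wire, and from now on we consider only those tetrahedra. The conditions matching the normal components have rational coefficients, so an arbitrarily small adjustment makes every $\mathbf v$ rational. Call this field $\mathbf J'$, and choose a positive integer $q$ for which every $\mathbf p=q\mathbf v$ is an integer vector. In the estimates below, constants may depend on $\mathbf J'$.

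Next, cover the tetrahedra with much smaller cubes of side $\delta$, with $1/\delta$ an integer, and take $i_0=\delta^2/q$ as the unit of current. A cube that touches a face of a tetrahedron will be called a junction. There are $O(\delta^{-2})$ junctions, and they are connected to one another through shared faces. Each remaining cube lies inside one tetrahedron, and the fluxes of $\mathbf J'$ through its faces are the integers $p_x,p_y,p_z$.

The fluxes between junctions are bounded but need not be integers. However, the net flux out of a cube is zero, so a cube with one non-integer face has a second. We can therefore follow such faces around a closed loop, and add a circulation around the loop until the first of them reaches an integer. Repeating this rounds every flux to a neighbouring integer, while conserving current and leaving the integer fluxes unchanged.

Now we lay the strands. In a tetrahedron with $\mathbf p\neq0$, let $g$ be the greatest common divisor of the components of $\mathbf p$. Projecting the cubic lattice along $\mathbf p$ gives a plane lattice of cell area $g\delta^2/|\mathbf p|$. Refine it $g$-fold along one basis vector, draw a line directed along $\mathbf p$ through each of its points, and shift the whole pattern so that the lines miss the edges of the cubes. The pattern has the periodicity of the cubes and has $|\mathbf p|/\delta^2$ lines per unit area. Hence exactly $|p_x|$, $|p_y|$ or $|p_z|$ lines cross each face. We keep the parts of these lines outside the junctions. Across each face shared by two junctions we place as many directed links as the rounded flux requires, together with one extra pair of opposite links.

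The lines and links form a connected directed graph whose vertices are the junctions, with as many strands entering each vertex as leaving it. By Euler's theorem there is a circuit that uses every strand once. Inside each junction we join every incoming strand to its successor in this circuit. The joining arcs can be smooth and disjoint because we are in three dimensions. This gives one closed curve $\Gamma$ without self-intersections. A junction has a bounded number of strands, whose positions and directions can be drawn from a fixed finite list. Up to translation and scale, only finitely many kinds of junction are therefore needed. Thus the tube of radius $c\delta$ around $\Gamma$ does not touch itself, for some $c>0$ independent of $\delta$.

This tube is too resistive, so we thicken it. Each straight line is the axis of a prism whose cross section is the plane lattice cell centred on it. These prisms fill space. Shrink each cross section to a fraction $1-\eta$ of its area, with $0<\eta<1/2$. Keep only the part of each prism whose axis is at least $C\delta$ from the faces of the tetrahedron, and discard it if it is shorter than $\delta$. We take $C$ large enough for the prisms to stay more than $\delta$ from the junctions, and $c$ small enough for the tube to fit inside them. The union $W$ of tube and prisms is a single closed conductor with no branches. Its part outside the prisms has volume $O(\delta)$.

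Let $\mathbf K$ be the following trial current, of strength $i_0$ around $W$. In the thin tube it is uniform over the cross section, and its density is bounded independently of $\delta$. In the prisms it is also uniform and equals $\mathbf v/(1-\eta)$. In the last $\delta/2$ at each end of a prism, it is instead the potential flow that joins these two distributions. There are $O(\delta^{-2})$ ends, of finitely many shapes, each dissipating $O(i_0^2/\delta)=O(\delta^3)$. It follows that
\begin{equation}
\|\mathbf K-\mathbf J'\|^2\le O(\eta)+O(\delta),
\label{trial}
\end{equation}
where only the second constant may depend on $\eta$. We take limits in the order $\delta\to0$, $\eta\to0$, $\mathbf J'\to\mathbf J$. Then $\mathbf K\to\mathbf J$, and after multiplying $\mathbf K$ by a factor that tends to 1 we have $I[\mathbf K]=I$. This proves the first assertion.

It remains to show that the real current follows the trial one. Give the wire conductivity $\sigma_0$ in $W$ and $\tau\sigma_0$ elsewhere, and call its Ohmic current $\mathbf J_\tau$. Thomson's principle gives
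\begin{equation}
\|\mathbf J_\tau\|^2\le P_\sigma[\mathbf J_\tau]=I^2R\le\|\mathbf K\|^2.
\label{squeeze}
\end{equation}
The norm of $\mathbf J_\tau$ outside $W$ is therefore $O(\sqrt\tau)$. Along a sequence $\tau\to0$, $\mathbf J_\tau$ converges weakly to some $\mathbf J_*\in H$ confined to $W$, with total current $I$ and $\|\mathbf J_*\|\le\|\mathbf K\|$. Any current confined to $W$ has the same flux through every section of the strand, and its total current is that flux times the number of times $\Gamma$ winds around the period. Since $I\ne0$, the currents $\mathbf J_*$ and $\mathbf K$ have equal fluxes.

For a smooth function $f$, consider $\int f\,(\mathbf K-\mathbf J_*)\cdot\mathbf J'\,dV$. Within a prism, $\mathbf J'$ is constant and parallel to the axis, and $f$ varies by $O(\delta)$ over a section. Because the fluxes are equal, the prisms together contribute $O(\delta)$. The rest of $W$ contributes $O(\sqrt\delta)$ by Schwarz's inequality. Now $1/\sigma_0$ is a mean-square limit of smooth functions and $\mathbf J'$ is bounded, so $\langle\mathbf K-\mathbf J_*,\mathbf J'\rangle\to0$ as $\delta\to0$. Expanding the square and using (\ref{squeeze}), we have
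\begin{equation}
\limsup_{\tau\to0}\|\mathbf J_\tau-\mathbf J'\|^2\le\|\mathbf K-\mathbf J'\|^2+2\langle\mathbf K-\mathbf J_*,\mathbf J'\rangle
\end{equation}
along the chosen sequence. The right side vanishes in our limit. Choosing $\tau$ small enough at each stage, we obtain $\mathbf J_\tau\to\mathbf J$, and (\ref{squeeze}) then gives $I^2R\to\|\mathbf J\|^2$. This completes the proof.

\section{Fragmentation}

By the Biot--Savart law, the axial field at a point outside the wire is a linear functional $B[\mathbf J]=\int\mathbf A\cdot\mathbf J\,dV$. The kernel $\mathbf A$ is bounded and perpendicular to $\hat{\mathbf z}$, so $B[\mathbf J_0]=0$. For the Ohmic current of a real wire we write $\Delta B_z=B[\mathbf J]=\beta I$.

The same functional gives the noise. At frequencies low enough for induction to be negligible, thermal agitation acts as a source current $\mathbf j_s$ whose components are uncorrelated, with one-sided spectral density $4k_BT\sigma\,\delta(\mathbf r-\mathbf r')$. The current that actually flows is the projection of $\mathbf j_s$ onto $H_0$ in the scalar product of $P_\sigma$ \cite{henkel05}. Define $\mathbf e\in H_0$ by requiring $B[\mathbf j]=\int\mathbf e\cdot\mathbf j\,\sigma^{-1}dV$ for all $\mathbf j\in H_0$. The fluctuating field is then $\int\mathbf e\cdot\mathbf j_s\,\sigma^{-1}dV$, and its spectral density is
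\begin{equation}
S=4k_BT\chi,\qquad \chi=P_\sigma[\mathbf e]=\max_{\mathbf j\in H_0}\left\{2B[\mathbf j]-P_\sigma[\mathbf j]\right\}.
\label{noise}
\end{equation}
We use $S_0$, $\chi_0$ and $\mathbf e_0$ for the perfect wire. Our main result is the following.

\medskip\noindent
{\it Every wire has $R\ge R_0$, $0\le S\le S_0$ and}
\begin{equation}
\Delta B_z^2\le I^2\,\frac{(R-R_0)(S_0-S)}{4k_BT}.
\label{main}
\end{equation}
{\it Conversely, every triple $(R,S,\Delta B_z)$ satisfying these conditions is approached arbitrarily closely by wires with isotropic conductivity $\sigma\le\sigma_0$.}
\medskip

To obtain the inequality we use Rayleigh's monotonicity principle in the matrix form known from resistance tomography \cite{tamburrino}. Let $F_\sigma(t,I)$ be the maximum of $2tB[\mathbf J]-P_\sigma[\mathbf J]$ over currents in $H$ with total current $I$. Any such current is the Ohmic one plus a member of $H_0$, and these two parts are orthogonal for $P_\sigma$. Therefore $F_\sigma=t^2\chi+2tI\beta-I^2R$. By (\ref{power}), $F_\sigma\le F_{\sigma_0}$, so
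\begin{equation}
Q(t,I)\equiv F_{\sigma_0}-F_\sigma=t^2\Delta\chi-2tI\beta+I^2\Delta R\ge0
\label{form}
\end{equation}
for all $t$ and $I$, where $\Delta\chi=\chi_0-\chi$ and $\Delta R=R-R_0$. Thus $\Delta\chi$ and $\Delta R$ are non-negative and $\beta^2\le\Delta R\,\Delta\chi$, which is (\ref{main}). This argument applies equally to voids and to symmetric conductivity tensors bounded by $\sigma_0$.

For the converse, set $I=1$ and fix $t\ne0$. The maximum $F_{\sigma_0}(t,1)$ is reached at $\mathbf J=\mathbf J_0+t\mathbf e_0$. Prepare this current as in section 2, but let the factor $\tau$ outside $W_n$ range from $\tau_n$ to 1. The trial current $\mathbf K_n$ dissipates $\|\mathbf K_n\|^2$ whatever the value of $\tau$, so $Q(t,1)\to0$ uniformly in $\tau$. Schwarz's inequality for the non-negative form $Q$ gives $(t\Delta\chi-\beta)^2\le Q(t,1)Q(1,0)\le Q(t,1)\chi_0$. Together with (\ref{form}), this yields
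\begin{equation}
\beta=t\,\Delta\chi+o(1),\qquad\Delta R=t^2\Delta\chi+o(1),
\label{edge}
\end{equation}
uniformly in $\tau$. At $\tau=1$ we have $\Delta\chi=0$. At $\tau=\tau_n$ the Ohmic current tends to $\mathbf J$, so $\beta\to t\chi_0$ and hence $\Delta\chi\to\chi_0$. Since $\chi$ is continuous in $\tau$, we can select any $\Delta\chi$ between 0 and $\chi_0$. As $t$ is arbitrary, (\ref{edge}) reaches every point of equality in (\ref{main}) with $\beta\ne0$ and $\chi>0$.

Now take any allowed triple with $\beta\neq0$ and $\chi>0$. As $\theta$ falls from 1 to $\max(R_0/R,\chi/\chi_0)$, the product $(\theta R-R_0)(\chi_0-\chi/\theta)$ falls from at least $\beta^2$ to zero. For some $\theta$, therefore, $(\theta R,\chi/\theta,\beta)$ is a point of equality. Multiplying the conductivities of the corresponding wires by $\theta$ leaves $\beta$ unchanged and produces the required $R$ and $\chi$. The remaining allowed triples are limits of these, which completes the proof.

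A defect can thus corrugate the trap only by raising the resistance and also lowering the noise. For weak defects both changes are of first order. Indeed, if $\sigma\ge(1-s)\sigma_0$, then $\Delta R\le sR_0/(1-s)$ and $\Delta\chi\le s\chi_0$. The bound on $\Delta B_z$ is then linear in small $s$, as in perturbation theory.

An atom cloud measures a whole profile $\Delta B_z(z)=\sum_kB_ke^{ikz}$, where $k$ is a multiple of $2\pi/L$. The term $k=0$ vanishes, because Amp\`ere's law allows its line integral to be moved to infinity. If $\mathbf J-\mathbf J_0=\sum_k\mathbf j_k(x,y)e^{ikz}$, the other terms are
\begin{equation}
B_k=-\frac{\mu_0}{2\pi}\int_D\mathbf j_k\cdot\left[\hat{\mathbf z}\times\nabla'K_0(|k|\varrho)\right]dx'dy',
\label{kernel}
\end{equation}
where $\varrho$ is the transverse distance from the source point to the atoms. Let $w_k$ be the maximum of $|B_k|^2/\int_D|\mathbf j_k|^2\sigma_0^{-1}$ over currents $\mathbf j_ke^{ikz}$ in (complexified) $H$. It is positive because the kernel has non-zero curl. Different $k$ are orthogonal in the perfect wire, so (\ref{noise}) gives $S_0=4k_BTL^{-1}\sum_kw_k$. In other words, $4k_BTw_k$ is the thermal noise resolved in wavenumber. For the same reason, the least value of $\|\mathbf J-\mathbf J_0\|^2$ that produces a given profile is $L\sum|B_k|^2/w_k$.

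Equation (\ref{ball}) and section 2 now characterize the profiles completely. {\it A profile of zero mean is a uniform limit of the profiles of wires whose resistances tend to $R$ if and only if}
\begin{equation}
\sum_{k\ne0}\frac{|B_k|^2}{w_k}\le\frac{I^2(R-R_0)}{L}.
\label{profile}
\end{equation}
For sufficiency we prepare the minimizing current, then scale $\sigma$ down if more resistance is required. The fields converge uniformly because the kernel is bounded.

There is a simple bound on $w_k$ that does not depend on the shape of the wire. Suppose that $\sigma_0\le\sigma_{\max}$ and that all the metal lies below a horizontal plane at distance $d$ from the atoms. Take a Fourier transform along the horizontal direction $x$, and put $\kappa^2=k^2+k_x^2$. The vertical field has magnitude $\frac12\mu_0|\int j_Te^{-\kappa|y|}dy|$, where $|y|\geq d$ is the depth below the atoms and $j_T$ is the horizontal current perpendicular to the wavevector. Above the metal the field is the gradient of a decaying harmonic function, so its axial component is smaller by the factor $|k|/\kappa$. Schwarz's inequality then gives
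\begin{equation}
w_k\le\frac{\mu_0^2\sigma_{\max}}{16\pi}\int_{-\infty}^\infty\frac{k^2e^{-2\kappa d}}{\kappa^3}\,dk_x=\frac{\mu_0^2\sigma_{\max}}{8\pi}\,\mathrm{Ki}_2(2|k|d),
\label{plane}
\end{equation}
where $\mathrm{Ki}_2(u)=\int_0^\infty e^{-u\cosh s}\cosh^{-2}\!s\,ds$ is the Bickley function. It decreases from 1 and has integral $\pi/4$. Hence every such wire satisfies
\begin{equation}
\overline{\Delta B_z^2}\le\frac{\mu_0^2\sigma_{\max}I^2\Delta R}{8\pi L},\qquad
\max_z\Delta B_z^2\le\frac{\mu_0^2\sigma_{\max}I^2\Delta R}{64\pi d},
\end{equation}
where the bar is an average along $z$. The first bound holds at every height. The second corresponds to $S_0\le\mu_0^2\sigma_{\max}k_BT/16\pi d$, which is the known noise above a conducting half-space \cite{varpula}.

For a round wire of radius $a$ and uniform $\sigma_0$ we can describe the entire exterior field. The addition theorem for $K_0$ turns (\ref{kernel}) into the expansion \cite{schumm}
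\begin{eqnarray}
\Delta B_z=\sum_{k\ne0}\sum_m b_{mk}K_m(|k|r)\,e^{i(m\phi+kz)},\\
b_{mk}=-\frac{\mu_0}{2\pi L}\int\mathbf J\cdot(\hat{\mathbf z}\times\nabla u_{mk}^*)\,dV,
\label{coeff}
\end{eqnarray}
with $u_{mk}=I_m(|k|r)e^{i(m\phi+kz)}$. Put $\xi=|k|a$ and define
\begin{equation}
\mathbf e_{mk}=\hat{\mathbf z}\times\nabla u_{mk}+i\gamma_m\nabla u_{mk},\qquad
\gamma_m=\frac{mI_m(\xi)}{\xi I_m'(\xi)}.
\end{equation}
These fields are divergence-free because $u_{mk}$ is harmonic, and the choice of $\gamma_m$ cancels their radial component at $r=a$. They are mutually orthogonal by symmetry. Since $\mathbf J$ is orthogonal to gradients, we may replace the kernel in (\ref{coeff}) by $\mathbf e_{mk}^*$.

Their norms follow from $|\hat{\mathbf z}\times\nabla u|^2=|\nabla u|^2-k^2|u|^2$ and Green's identity $\int|\nabla u|^2dV=2\pi L\,\xi I_mI_m'$. As $\mathbf e_{mk}$ is orthogonal to $\nabla u_{mk}$, we find $\int|\mathbf e_{mk}|^2dV=2\pi LN_m$, with
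\begin{equation}
N_m(\xi)=(1-\gamma_m^2)\,\xi I_mI_m'-\frac12\left[(\xi^2+m^2)I_m^2-\xi^2I_m'^2\right].
\end{equation}
The last term is the standard integral $\int_0^\xi I_m(s)^2s\,ds$. The current of least dissipation for a given map is therefore
\begin{equation}
\mathbf J=\mathbf J_0-\sum_{m,k}\frac{b_{mk}}{\mu_0N_m}\,\mathbf e_{mk}.
\label{least}
\end{equation}
Let $B_a=\mu_0I/2\pi a$ be the usual field at the surface. Evaluating the norm of (\ref{least}), we conclude as before that {\it a map is attainable, in the same limiting sense, if and only if}
\begin{equation}
\sum_{k\ne0}\sum_m\frac{|b_{mk}|^2}{N_m(|k|a)}\le2B_a^2\,\frac{R-R_0}{R_0}.
\label{ellipsoid}
\end{equation}
In particular, by Schwarz's inequality, the largest possible amplitude of a sinusoidal variation at radius $r>a$ is
\begin{equation}
2B_a\left[\frac{R-R_0}{R_0}\sum_mN_m(|k|a)K_m^2(|k|r)\right]^{1/2}.
\label{envelope}
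\end{equation}
This envelope holds right down to the surface and cannot be lowered at any height. The $K_1$ law corresponds to the terms $m=\pm1$. All the other orders, including $K_0$, are attainable too.

We now apply these formulae to the published parameters of Jones {\it et al.} \cite{jones04}. Their metal has radius $a=240\,\mu$m, and their closest atoms were at $r=257\,\mu$m. There the amplitude was $3\times10^{-3}$ of the azimuthal field, or $2.8\times10^{-3}B_a$. We use their fitted wavelength of $217\,\mu$m, which reproduces their $50\,\mu$m estimate, and assume that the oscillation continues along the wire. Then $\xi=6.95$, $\gamma_1=0.154$, $I_1(\xi)=149$, $N_1=2.92\,I_1(\xi)^2$ and $I_1(\xi)K_1(kr)=0.042$.

Consider the map $\Delta B_z=bK_1(kr)\cos\phi\cos kz$, with $\phi$ measured from the vertical. It follows the $K_1$ law exactly at every height, and the measured amplitude requires $b=0.067B_aI_1(\xi)$. It has four coefficients equal to $b/4$, so (\ref{ellipsoid}) gives
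\begin{equation}
\frac{\Delta R}{R_0}=\frac{b^2}{8B_a^2N_1}=1.9\times10^{-4}.
\label{cost}
\end{equation}
At the top of the metal, the current (\ref{least}) is deflected sideways by an angle of amplitude $bI_1(\xi)(\gamma_1^{-1}-\gamma_1)/2B_aN_1=0.073$. Dividing by $k$ gives an excursion of $2.5\,\mu$m. On the axis the deflection is about 300 times smaller. Thus even a perfect $K_1$ fit centred on the wire does not place the transverse current near the centre. The $50\,\mu$m figure arises from putting it there, where the coupling (\ref{coeff}) to the outside field is weakest.

The actual wire has a copper core of radius $185\,\mu$m inside aluminium. Taking $\sigma_{\rm Al}=0.63\sigma_{\rm Cu}$, its mean conductivity is $\bar\sigma=0.85\sigma_{\rm Cu}$. The same transverse pattern can be prepared in this wire, at a cost no greater than $\bar\sigma/\sigma_{\rm Al}$ times (\ref{cost}), which is $2.6\times10^{-4}$. In the other direction, (\ref{profile}) and (\ref{plane}) with $d=17\,\mu$m and $\mathrm{Ki}_2(2kd)=0.27$ show that any arrangement of defects needs
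\begin{equation}
\frac{\Delta R}{R_0}\ge\frac{\bar\sigma}{\sigma_{\rm Cu}}\,\frac{(2.8\times10^{-3})^2}{\mathrm{Ki}_2(2kd)}\approx2\times10^{-5}.
\end{equation}
The least excess resistance that can account for the observed field lies between these two values.

\section{Conclusions}

We have determined which anomalous fields an Ohmic wire can produce, without assuming that its defects are weak. At any point, the field, the resistance and the thermal noise obey (\ref{main}) and no further constraint. Along the trap, the possible profiles are exactly those satisfying (\ref{profile}), whose weights are the noise spectrum of the perfect wire. For a round wire this gives the ellipsoid (\ref{ellipsoid}) and the optimal envelope (\ref{envelope}), which extend the $K_1$ law to all defects and all heights. The field measured by Jones {\it et al.} can be produced by an excursion of a few micrometres near the surface, at a cost of at most three parts in $10^4$ in resistance. The wires that approach our bounds are finely structured, and ordinary defects may fall well short of them. Our results do not identify the defects in that particular wire, and the origin of its preferred wavelength is still an open question.

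\section*{References}
\begin{thebibliography}{99}
\bibitem{review} Fort\'agh J and Zimmermann C 2007 {\it Rev. Mod. Phys.} {\bf 79} 235
\bibitem{varpula} Varpula T and Poutanen T 1984 {\it J. Appl. Phys.} {\bf 55} 4015
\bibitem{henkel05} Henkel C 2005 {\it Eur. Phys. J.} D {\bf 35} 59
\bibitem{rekdal} Rekdal P K, Scheel S, Knight P L and Hinds E A 2004 {\it Phys. Rev.} A {\bf 70} 013811
\bibitem{phan} Phan N S, Clayton S M, Kim Y J and Ito T M 2024 {\it J. Appl. Phys.} {\bf 136} 124901
\bibitem{jones03} Jones M P A, Vale C J, Sahagun D, Hall B V and Hinds E A 2003 {\it Phys. Rev. Lett.} {\bf 91} 080401
\bibitem{fortagh02} Fort\'agh J {\it et al.} 2002 {\it Phys. Rev.} A {\bf 66} 041604
\bibitem{leanhardt02} Leanhardt A E {\it et al.} 2002 {\it Phys. Rev. Lett.} {\bf 89} 040401
\bibitem{kraft} Kraft S {\it et al.} 2002 {\it J. Phys. B} {\bf 35} L469
\bibitem{jones04} Jones M P A {\it et al.} 2004 Cold atoms probe the magnetic field near a wire {\it J. Phys. B} {\bf 37} L15
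\bibitem{wang} Wang D-W, Lukin M D and Demler E 2004 {\it Phys. Rev. Lett.} {\bf 92} 076802
\bibitem{esteve} Est\`eve J {\it et al.} 2004 {\it Phys. Rev.} A {\bf 70} 043629
\bibitem{schumm} Schumm T {\it et al.} 2005 {\it Eur. Phys. J.} D {\bf 32} 171
\bibitem{moktadir} Moktadir Z, Darqui\'e B, Kraft M and Hinds E A 2007 arXiv:quant-ph/0703123
\bibitem{aigner} Aigner S {\it et al.} 2008 {\it Science} {\bf 319} 1226
\bibitem{japha} Japha Y {\it et al.} 2008 arXiv:0803.4307
\bibitem{parker} Parker R L 1972 {\it Geophys. J. R. Astron. Soc.} {\bf 29} 123
\bibitem{briane} Briane M and Milton G W 2014 arXiv:1409.7658
\bibitem{enciso} Enciso A and Peralta-Salas D 2016 arXiv:1602.03142
\bibitem{goodman} Goodman J, Hernandez F and Spector D 2020 arXiv:2010.14079
\bibitem{cicalese} Cicalese M, Heilmann T, Kubin A, Onoue F and Ponsiglione M 2024 arXiv:2403.03901
\bibitem{temam} Temam R 1977 {\it Navier--Stokes Equations} (Amsterdam: North-Holland) chapter I
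\bibitem{tamburrino} Tamburrino A and Rubinacci G 2002 {\it Inverse Problems} {\bf 18} 1809
\end{thebibliography}

\end{document}
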